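\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wei}{\langle v\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}

\title[Landau equation below the $L^{3/2}$ threshold]{Existence, uniqueness and smoothing estimates for the spatially homogeneous Landau--Coulomb equation below the $L^{3/2}$ threshold}
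\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniqueness for the spatially homogeneous Landau--Coulomb equation is known down to $L^{3/2}$ and almost down to $H^{-1/2}$, the critical spaces of the semilinear heat equation. We show that it continues past this threshold. There is an absolute constant $\kappa_0>0$ such that a measure of finite energy has exactly one solution that is bounded for positive times, provided each small ball generates a fraction less than $\kappa_0$ of the Newtonian potential around it. This covers weighted $H^{-1/2}$ data. It also covers arbitrary superpositions of singularities $|v|^{-\alpha}\Omega(v/|v|)$ with $2<\alpha<\alpha_0$, which miss the critical spaces by a power. We assume no symmetry of the datum and no bound on the solution as $t\to0$. The same fraction determines whether $t\|f(t)\|_{L^\infty}$ is small.
\end{abstract}

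\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The velocity distribution $f=f(t,v)\ge0$, $v\in\R^3$, of a spatially homogeneous plasma obeys the Landau--Coulomb equation
\begin{equation}\label{landau}
\pa_tf=Q(f,f):=\na\cdot\big(A[f]\na f-b[f]f\big),
\end{equation}
where $A[f]=a*f$, $b[f]=b*f$ and
\[
a(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big)=\na^2|z|,\qquad b(z)=\na\cdot a(z)=-\frac{2z}{|z|^3}.
\]
This paper asks how singular the initial datum can be while still determining the solution.

\subsection{Basic properties of the equation}
Let $\phi[f]=|\cdot|^{-1}*f$ be the Newtonian potential. Then
\begin{equation}\label{basic}
\tr A[f]=2\phi[f],\quad 0\le A[f]\le\phi[f]\,\mathrm{Id},\quad b[f]=2\na\phi[f],\quad\na\cdot b[f]=-8\pi f,
\end{equation}
and splitting the integral at a suitable radius gives
\begin{equation}\label{potbound}
\|\phi[f]\|_{L^\infty}\le C\|f\|_{L^1}^{2/3}\|f\|_{L^\infty}^{1/3}.
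\end{equation}
Write $z=v-v_*$ and $g_*=g(v_*)$. For $\psi\in C^2_c$ the weak form of \eqref{landau} is
\[
\frac d{dt}\int\psi f=\iint ff_*\big[a(z):\na^2\psi+b(z)\cdot(\na\psi-\na\psi_*)\big]dv\,dv_* .
\]
The bracket is $O(|z|^{-1}\|\na^2\psi\|_{L^\infty})$, and it vanishes unless $v$ or $v_*$ lies in $\supp\psi$. Therefore
\begin{equation}\label{weak}
\Big|\frac d{dt}\int\psi f\Big|\le C\|\na^2\psi\|_{L^\infty}\int_{\supp\psi}f\phi[f].
\end{equation}
In particular, bounded solutions of finite energy conserve mass.

The equation can also be written as $\pa_tf=A[f]:\na^2f+8\pi f^2$, which suggests the model
\begin{equation}\label{heat}
\pa_tf=\Delta f+8\pi f^2 .
\end{equation}
The model has one scaling, with critical spaces $L^{3/2}$ and $\dot H^{-1/2}$. Equation \eqref{landau} has two: it is invariant under
\begin{equation}\label{scaling}
f\mapsto\lambda f(\lambda t,y+\ell v),\qquad\lambda,\ell>0,\quad y\in\R^3 .
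\end{equation}

\subsection{Previous work}\

\noindent$\bullet$ \underline{\bf Existence.} Villani \cite{V} constructed global $H$-solutions, and Desvillettes \cite{D} proved that they are weak solutions. Guillen and Silvestre \cite{GS} showed that the Fisher information decreases, so smooth solutions do not blow up. Solutions that are smooth for $t>0$ were then built from weighted $L^{3/2}$ data \cite{GGL}, and from data with finite entropy and enough moments \cite{Ji,DGGL}. Xu \cite{X} recently obtained an a priori $L^\infty$ bound for $t>0$ in terms of mass, energy and entropy alone.

\noindent$\bullet$ \underline{\bf Uniqueness.} Fournier \cite{F} proved uniqueness in $L^1_tL^\infty_v$. This applies to weighted $L^p$ data with $p>3/2$; see \cite{CG,GL,GGL}. He, Ji and Luo \cite{HJL} treated a weighted, logarithmically strengthened version of $H^{-1/2}$. Gualdani and Sun \cite{GSu} treated $\wei^5f_0\in L^{3/2}$, among solutions in the associated energy space. Both papers estimate the difference of two solutions in a negative Sobolev norm. Below these spaces uniqueness is open even for solutions that are smooth for $t>0$, as is pointed out in \cite{GSu}.

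\noindent$\bullet$ \underline{\bf Local regularity.} De Giorgi's method was applied to truncated entropies in \cite{GGIV,GIJV}. Gualdani and Guillen \cite{GG} derived smoothing rates close to $1/t$ from an $\eps$-Poincar\'e inequality that compares $f$ with $A[f]$. In the Coulomb case that inequality is an assumption on the solution.

\subsection{Goals and difficulties}
For \eqref{heat}, uniqueness fails in $L^p$ when $p<3/2$ \cite{HW}. In \cite{HJL} it is asked whether the Landau equation behaves in the same way, and which space is the right one for well-posedness. We study two questions.

{\bf (Q1).} Does uniqueness hold for data that are more singular, by a power, than the critical spaces of \eqref{heat} allow?

{\bf (Q2).} Which property of the datum decides whether $\|f(t)\|_{L^\infty}$ is small compared with $1/t$?

\smallskip
The model ignores the fact that the diffusion is large where the datum is singular. On a ball of radius $r$, the reaction acts at rate $r^{-3}\times(\text{mass})$ and the diffusion at rate $r^{-2}\times(\text{potential})$. The ratio of these rates is invariant under both scalings \eqref{scaling}. For $|v|^{-\alpha}$ with $2<\alpha<3$, on balls centered at the origin, it is a multiple of $\alpha-2$. In this sense a slightly supercritical singularity is a small perturbation. Three difficulties stand in the way of a proof.

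\noindent$\bullet$ Nothing is known about a competing solution as $t\to0$. It could concentrate at arbitrarily small scales, so a continuity argument in a scale-invariant norm has no starting point.

\noindent$\bullet$ Mass concentrated near a line creates a large diffusion matrix of rank almost two. The usual lower bound $A[f]\ge c\wei^{-3}$ is too weak on the relevant scales.

\noindent$\bullet$ The norm $\|f(t)\|_{L^\infty}$ is not integrable at $t=0$, so the stability estimate cannot afford the logarithmic loss of \cite{F}.

\subsection{Notations, main results and strategies}

\subsubsection{Notations}
We write $X\ls Y$ for $X\le CY$, and $X\sim Y$ if $X\ls Y\ls X$. Constants are absolute unless stated otherwise. The open ball of center $v$ and radius $r$ is $B_r(v)$, and $B_r=B_r(0)$. We put $\wei=(1+|v|^2)^{1/2}$ and $\|h\|_{\dot H^{-2}}=\|\Delta^{-1}h\|_{L^2}$. Repeated indices are summed.

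\subsubsection{Data and solutions}
Let $\cM$ be the set of nonzero nonnegative measures $\mu$ with $\int\wei^2d\mu<\infty$. By Newton's theorem, the mean of $\phi[\mu]$ over the sphere $\pa B_r(v)$ is
\begin{equation}\label{phir}
\phi_r[\mu](v):=\int\frac{d\mu(w)}{\max\{r,|v-w|\}}=\int_r^\infty\mu(B_R(v))\frac{dR}{R^2}.
\end{equation}
The mass inside the sphere contributes $\mu(B_r(v))/r$ to this mean.

\begin{defi}
For $\mu\in\cM$, let $\kappa(\mu)$ be the infimum of those $\eps\ge0$ for which there is $K>0$ with
\begin{equation}\label{cond}
\mu(B_r(v))\le\eps\,r\,\phi_r[\mu](v)+Kr^3\qquad\text{for all }v\in\R^3,\ r>0.
\end{equation}
\end{defi}

We always have $\kappa(\mu)\le1$, with equality for a Dirac mass. The number $\kappa(\mu)$ is invariant under \eqref{scaling}. Since \eqref{cond} is linear in $\mu$, each set $\{\kappa<\kappa_0\}$ is a convex cone.

\begin{defi}
A \emph{solution on $(0,T)$ with datum $\mu\in\cM$} is a function $0\le f\in C^{1,2}((0,T)\times\R^3)$ such that $f$ satisfies \eqref{landau}, $f$ is bounded on $[s,t]\times\R^3$ whenever $0<s<t<T$, $\sup_t\int\wei^2f(t)<\infty$, and $f(t)\to\mu$ narrowly as $t\to0$. A \emph{regular solution on $[0,T']$} is a translate $f(s+\cdot)$ of a solution, with $0<s<s+T'<T$.
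\end{defi}

No rate is imposed on $f$ as $t\to0$.

\subsubsection{Main results}
The first theorem answers {\bf (Q1)}.

\begin{thm}[Existence and uniqueness]\label{T1}
There is an absolute constant $\kappa_0>0$ with the following property. Let $\mu\in\cM$ and $\kappa(\mu)<\kappa_0$.
\begin{itemize}
\item[(1)] Any two solutions with datum $\mu$ coincide on their common interval of existence.
\item[(2)] There is a solution $f$ on $(0,\infty)$ with datum $\mu$.
\item[(3)] Let $f_n$ be solutions on $(0,\infty)$ whose data converge narrowly to $\mu$, with $\sup_{n,t}\int\wei^2f_n(t)<\infty$. Then $f_n\to f$ locally uniformly in $(0,\infty)\times\R^3$.
\end{itemize}
\end{thm}

\begin{cor}\label{C1}
There are absolute constants $\alpha_0>2$, $p_0<3/2$ and $c_0>0$ such that Theorem \ref{T1} applies to the following data in $\cM$, and to their finite sums.
\begin{itemize}
\item[(a)] Bounded functions, and measures with $\wei\mu\in H^{-1/2}$. In particular it applies if $\wei f_0\in L^{3/2}$.
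\item[(b)] The functions
\[
f_0=\nu*\big(\one_{|v|<1}|v|^{-\alpha}\,\Omega(v/|v|)\big),\qquad 2<\alpha<\alpha_0,
\]
where $\nu\in\cM$ and $0\le\Omega\in L^1(\mathbb S^2)$ are arbitrary.
\item[(c)] Measures for which, for some $r_0>0$, the mean oscillation of $\log\phi[\mu]$ is at most $c_0$ on every ball of radius at most $r_0$.
\item[(d)] The functions $f_0=\one_B(\mathfrak M(g^q))^{1/q}$ with $p_0<q<3/2$. Here $\mathfrak M$ is the uncentered maximal operator, and $0\le g\in L^q$ is supported in a ball $B$ of radius at least $1$.
\end{itemize}
\end{cor}

We make some comments.
\begin{itemize}
\item[(i).] The data in (b) do not belong to $L^{3/\alpha}$, and $3/\alpha<3/2$. If $\nu$ has a dense set of atoms and $\Omega=1$, this failure occurs in every open set. The constant $\alpha_0$ depends neither on $\nu$ nor on $\Omega$. By (d), for $p>p_0$ every compactly supported nonnegative $L^p$ function lies below an admissible datum of comparable $L^p$ norm.
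\item[(ii).] Case (a) contains the data of \cite{HJL} and \cite{GSu}. It removes the logarithm from \cite{HJL}, and it needs no entropy bound.
\item[(iii).] Case (c) resembles the theorem of Koch and Tataru \cite{KT} for the Navier--Stokes equations. Here, however, uniqueness is not restricted to solutions that are small in a scale-invariant norm.
\item[(iv).] Part (3) puts no condition on $\kappa$ for the approximating data. Every approximation of $\mu$ by smooth data of bounded energy therefore selects the same solution.
\item[(v).] The full uniqueness problem is not solved here. The constant $\kappa_0$ is small and we do not compute it. We do not reach every datum of a space $L^p$ with $p<3/2$. We also say nothing about weak solutions that are not known to be bounded for $t>0$.
\end{itemize}

The second theorem answers {\bf (Q2)}.

\begin{thm}[Smoothing estimate and its converse]\label{T2}
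Let $f$ be any solution on $(0,T)$ with datum $\mu\in\cM$.
\begin{itemize}
\item[(1)] For each $\eta\in(0,1]$ there is $\eps_\eta>0$, depending only on $\eta$, such that \eqref{cond} with $\eps\le\eps_\eta$ implies
\[
\|f(t)\|_{L^\infty}\le\eta/t\qquad\text{for }0<t\le\eps_\eta/K,\quad t<T.
\]
\item[(2)] Conversely, $\kappa(\mu)\le C\limsup_{t\to0}t\|f(t)\|_{L^\infty}$ with an absolute constant $C$.
\end{itemize}
In particular, $\|f(t)\|_{L^\infty}=o(1/t)$ if and only if $\kappa(\mu)=0$.
\end{thm}

\subsubsection{Main strategy}
The proof has three parts.

$(i).$ \underline{Local regularity from small mass.} Suppose that the mass in a ball is small compared with the potential created outside it. We show that the solution becomes bounded in the ball, however concentrated it was at first. As in \cite{GGIV,GIJV} we use truncated entropies. The exterior mass gives diffusion in two directions, and the third comes from the nonlinear part of the dissipation. This mechanism goes back to \cite{DV2,D}, and Xu \cite{X} uses it at large velocities. We then run De Giorgi's iteration over all $j\in\mathbb Z$. The negative half removes the dependence on the initial entropy, and the positive half gives the $L^\infty$ bound.

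$(ii).$ \underline{Transport of mass.} For a fixed time $\tau$ we introduce a diffusion length $\ell(v)$, with $\ell^2\sim\tau\phi_\ell$. Part $(i)$ shows that mass travels no farther than $\ell$ up to time $\tau$. This in turn preserves the hypotheses of $(i)$. Only one scale is used at each point, so the argument is stable under narrow convergence and reaches $t=0$.

$(iii).$ \underline{Stability without a logarithm.} We prove that the $\dot H^{-2}$ distance between two solutions grows at rate at most $C(\|f\|_{L^\infty}+\|g\|_{L^\infty})$, with $C$ absolute. The distance is $O(t^{1/6})$ as $t\to0$. If $t\|f\|_{L^\infty}$ and $t\|g\|_{L^\infty}$ are small, Nagumo's argument \cite{N} forces it to vanish.

\subsection{Organization of the paper}
Section \ref{S2} contains the estimates on the collision operator. Theorem \ref{T2} is proved in Section \ref{S3}, Theorem \ref{T1} in Section \ref{S4}, and Corollary \ref{C1} in Section \ref{S5}. The appendix collects elementary facts about coverings and diffusion lengths. Apart from classical analysis, outside results are used only in the proof of Theorem \ref{T1}(2) and (3), where they are stated.

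\section{Estimates on the collision operator}\label{S2}

In the first two subsections $0\le f\in C^1\cap L^1\cap L^\infty$. We fix $k,d\in(0,1]$ and a cutoff $\omega\in C_c^\infty(B_{1/2})$ with $0\le\omega\le1$ and $|\na\omega|\le1/d$. Set
\begin{gather*}
u=(f-k)^+,\qquad L=\big(\log(f/k)\big)^+,\qquad V=\omega\na L,\qquad G=\omega(\sqrt f-\sqrt k)^+,\\
\Sigma=\supp\omega\cap\{f>k\},\qquad n=\int G^2 .
\end{gather*}
Thus $fV=\omega\na u$ and $G^2\le f\one_\Sigma$. The localized dissipation is
\begin{equation}\label{diss}
\cD=\frac12\iint ff_*\,a(z):(V-V_*)\otimes(V-V_*),\qquad\cE=\cD+d^{-2}\int_\Sigma f .
\end{equation}

\subsection{Coercivity estimate}
For $\Lambda\ge1$ we consider the hypothesis
\begin{equation}\label{hyp}
\int_{B_1}f\le m\le\frac1{2\Lambda},\qquad\Lambda^{-1}\le\phi_1[f](0)\le\Lambda .
\end{equation}

\begin{prop}\label{coer}
Under \eqref{hyp}, with constants depending only on $\Lambda$,
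\begin{equation}\label{coerest}
\|\phi[G^2]\|_{L^\infty}\ls(n\cE)^{1/2},\qquad\int G^{20/9}\ls n^{7/9}\cE^{1/4}.
\end{equation}
\end{prop}

The exponents in the second bound add up to $37/36>1$, and this drives the iteration below.

\begin{proof}
We may assume $n>0$. Note that $n\le\min\{1,\cE\}$ and
\begin{equation}\label{gradG}
\na G=\tfrac12\sqrt f\,V+(\sqrt f-\sqrt k)^+\na\omega .
\end{equation}

\step{Step 1: Two directions from the exterior mass.} Let $\sA=A[f\one_{B_1^c}]$. By \eqref{hyp} and \eqref{basic}, on $B_{1/2}$ we have
\[
\tr\sA\sim1,\qquad|\na\sA|\ls1,\qquad\sA e\cdot e\le\tfrac12\tr\sA\quad\text{for }|e|=1 .
\]
Keeping in \eqref{diss} only the pairs with one point outside $B_1$ gives $\int f\,\sA V\cdot V\le\cD$. Hence $\|\sA\na G\|_{L^2}^2\ls\cE$ by \eqref{gradG}. For $\psi\in W^{2,1}_{loc}$, an integration by parts yields
\[
\int G^2\sA:\na^2\psi=-\int G\na\psi\cdot\big(2\sA\na G+G\,\na\cdot\sA\big)\ls\cE^{1/2}\Big(\int G^2|\na\psi|^2\Big)^{1/2}.
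\]
Fix $y\in\R^3$ and $|e|=1$. We take in turn $\psi=|v-y|$, $\psi=|v-y|^{1/2}$ and $\psi=\frac12|(v-y)\times e|^2$. Then $\sA:\na^2\psi$ is bounded below by
\[
\tfrac12|v-y|^{-1}\tr\sA,\qquad\tfrac18|v-y|^{-3/2}\tr\sA,\qquad\tfrac12\tr\sA,
\]
respectively. Using the first resulting bound in the second, we obtain
\begin{equation}\label{hardy}
\int\frac{G^2}{|v-y|}\ls(n\cE)^{1/2},\qquad\int\frac{G^2}{|v-y|^{3/2}}\ls n^{1/4}\cE^{3/4},\qquad\int G^2|(v-y)\times e|^2\gs\frac{n^2}{\cE}.
\end{equation}
The first of these is the first claim.

\step{Step 2: The third direction.} For $v,v_*\in B_{1/2}$ we have $|z|\le1$, so $a(z)\xi\cdot\xi\ge|z\times\xi|^2$. With $q(z)=|z|^2\mathrm{Id}-z\otimes z$, this gives
\[
\cD\ge\iint_{B_{1/2}\times B_{1/2}}ff_*|z\times V|^2-\iint\omega\omega_*\,q(z):\na u\otimes(\na u)_* .
\]
Integrate by parts once in each variable in the last term. It is then bounded by $Cd^{-2}(\int_\Sigma f)^2\ls\cE$. In the first term we use $f_*\ge G_*^2$ and the third bound in \eqref{hardy}, with $y=v$ and $e$ parallel to $V(v)$. We find $n^2\cE^{-1}\int f|V|^2\ls\cE$. Since $n^2\le\cE$, \eqref{gradG} gives
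\begin{equation}\label{fullgrad}
\|\na G\|_{L^2}\ls\cE/n .
\end{equation}

\step{Step 3: Higher integrability.} We use the level set argument for improved Sobolev inequalities \cite{Le}. Let $G_\rho(y)$ be the mean of $G$ over $B_\rho(y)$, and let $P=n^{1/4}\cE^{3/4}$. By \eqref{hardy}, $G_\rho^2\ls\rho^{-3/2}P$. Given $s>0$, choose $\rho\sim(P/s^2)^{2/3}$ so that $G_\rho\le s/2$. By \eqref{fullgrad},
\[
|\{G>s\}|\le4s^{-2}\|G-G_\rho\|_{L^2}^2\ls s^{-2}\rho^2\cE^2n^{-2}\ls s^{-14/3}n^{-5/3}\cE^3 .
\]
We also have $|\{G>s\}|\le ns^{-2}$. Use this bound for $s\le s_0:=\cE^{9/8}/n$ and the previous one for $s>s_0$. We conclude that $\int G^{20/9}\ls ns_0^{2/9}=n^{7/9}\cE^{1/4}$.
\end{proof}

\subsection{Commutator between the cutoff and $Q$}
Let $\Phi=fL-u$. The inequality $x\log x-x+1\ge(\sqrt x-1)^2$ gives $G^2\le\omega^2\Phi$.

\begin{prop}\label{cacc}
Every regular solution satisfies
\[
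\frac d{dt}\int\omega^2\Phi+\frac12\cD\le\frac C{d^2}\int_\Sigma f(1+L)^2(1+\phi[f]).
\]
\end{prop}

The right-hand side contains no term in $f^2$. That term is cancelled by the nonlocal part of $\cD$.

\begin{proof}
Write $\phi=\phi[f]$, $w=\min\{f,k\}$ and $J=A[f]\na f-b[f]f$. On $\{f>k\}$ we have
\[
\omega J=f\int f_*a(z)(V-V_*)\,dv_*-f\beta,\qquad\beta:=\omega b[f]-a*(\omega\na u).
\]
Since $a*(\omega\na u)=b[\omega u]-a*(u\na\omega)$ and $f=u+w$,
\begin{align*}
\beta&=\omega b[w]+\int u_*\big[(\omega-\omega_*)b(z)+a(z)\na\omega_*\big]dv_*,\\
\na\cdot\beta&=-8\pi\omega w+\na\omega\cdot b[w]+\int u_*\,b(z)\cdot(\na\omega+\na\omega_*)\,dv_* .
\end{align*}
Splitting at $|z|=1$ gives $|b[w]|\ls1+\phi$. As $|\omega-\omega_*|\le|z|/d$, it follows that $|\beta|\ls(1+\phi)/d$. Now
\begin{align*}
\frac d{dt}\int\omega^2\Phi&=-\int(V+2L\na\omega)\cdot\omega J\\
&=-\cD-2\iint ff_*L\na\omega\cdot a(z)(V-V_*)+2\int fL\,\beta\cdot\na\omega+\int\omega\beta\cdot\na u .
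\end{align*}
By the Cauchy--Schwarz inequality, the second term is at most $\frac12\cD+4d^{-2}\int_\Sigma fL^2\phi$. The third is at most $Cd^{-2}\int_\Sigma fL(1+\phi)$. The fourth equals $-\int u\beta\cdot\na\omega-\int\omega u\,\na\cdot\beta$, which is at most
\[
\frac C{d^2}\int_\Sigma u(1+\phi)+\Big|\iint uu_*\,\omega\,b(z)\cdot(\na\omega+\na\omega_*)\Big| .
\]
Because $b$ is odd, the factor $\omega$ in the double integral can be replaced by $\frac12(\omega-\omega_*)$. The double integral is then bounded by $2d^{-2}\int_\Sigma u\phi$.
\end{proof}

\subsection{Upper bound for $\na^2A[f]$}
The function $\na^2A[f]$ need not be bounded when $f$ is bounded. As a quadratic form, however, it is controlled by the diffusion.

\begin{prop}\label{form}
Let $0\le f\in L^1\cap L^\infty$ and $A=A[f]$. For every $\eps>0$ there is $C_\eps$, depending only on $\eps$, such that
\[
\int|\na^2A|\,g^2\le\eps\int A\na g\cdot\na g+C_\eps\|f\|_{L^\infty}\int g^2\qquad\text{for all }g\in H^1 .
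\]
\end{prop}

\begin{proof}
By homogeneity we may assume $\|f\|_{L^\infty}=1$. For $|e|=1$ let
\[
A_e(v)=A(v)e\cdot e=\int f(v-z)\frac{|z\times e|^2}{|z|^3}\,dz>0 .
\]

\step{Step 1: A bound without logarithm.} For every $\rho>0$,
\begin{equation}\label{nolog}
\int_{|z|\ge\rho}\frac{f(v-z)}{|z|^3}\,dz\le C+\frac{A_e(v)}{\rho^2}.
\end{equation}
Indeed, in the tube $|z\times e|\le\rho$ we use $f\le1$, and outside it we use $1\le|z\times e|^2/\rho^2$.

\step{Step 2: $\sqrt{A_e}$ is Lipschitz.} The gradient of $|z\times e|^2|z|^{-3}$ is at most $5|z\times e||z|^{-3}$. Split the integral at $|z|=\rho:=A_e(v)^{1/2}$. The Cauchy--Schwarz inequality and \eqref{nolog} give
\[
|\na A_e(v)|\ls\rho+A_e(v)^{1/2}\Big(\int_{|z|\ge\rho}\frac{f(v-z)}{|z|^3}\,dz\Big)^{1/2}\ls A_e(v)^{1/2}.
\]
Hence, for a small absolute $c>0$, the function $\ell=c\min_e\sqrt{A_e}$ is positive and $\frac12$-Lipschitz.

\step{Step 3: Localization.} Let $D_i=B_{\ell_i/8}(y_i)$ be the covering of Lemma \ref{cover}. On $D_i$ we have $A\gs\ell_i^2\,\mathrm{Id}$. Split $f$ into its parts inside and outside $B_{\ell_i}(y_i)$. The Fourier transform of $\na^2a$ is bounded, so the inner part contributes $O(\ell_i^{3/2})$ to $\|\na^2A\|_{L^2}$. The outer part contributes $O(1)$ to $\|\na^2A\|_{L^\infty(D_i)}$, by \eqref{nolog} with $v=y_i$, $\rho=\ell_i$ and the minimizing $e$. Thus $\|\na^2A\|_{L^2(D_i)}\ls\ell_i^{3/2}$. By the rescaled Gagliardo--Nirenberg inequality, for any $\eps'>0$,
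\[
\int_{D_i}|\na^2A|\,g^2\ls\ell_i^{3/2}\|g\|_{L^4(D_i)}^2\le\eps'\ell_i^2\int_{D_i}|\na g|^2+C_{\eps'}\int_{D_i}g^2 .
\]
The $D_i$ have bounded overlap, so summing over $i$ completes the proof.
\end{proof}

\subsection{Stability in $\dot H^{-2}$}

\begin{prop}\label{stab}
There is an absolute constant $C_*\ge1$ such that any two regular solutions $f,g$ on $[0,T]$ with the same mass $M$ satisfy, for $0\le s\le t\le T$,
\begin{align}
\|f(t)-g(t)\|_{\dot H^{-2}}&\le\|f(s)-g(s)\|_{\dot H^{-2}}\exp\Big(C_*\int_s^t\big(\|f\|_{L^\infty}+\|g\|_{L^\infty}\big)dt'\Big),\label{lip}\\
\|f(t)-f(s)\|_{\dot H^{-2}}&\le C_*M^{7/6}\int_s^t\|f\|_{L^\infty}^{5/6}\,dt' .\label{modulus}
\end{align}
\end{prop}

\begin{proof}
\step{Step 1: The energy identity.} By \eqref{basic}, $Q(f,f)=\na^2:S[f]$ with
\[
S[f]=fA[f]+\frac1\pi\Big(\na\phi[f]\otimes\na\phi[f]-\frac12|\na\phi[f]|^2\,\mathrm{Id}\Big).
\]
From \eqref{potbound} and $\|\na\phi[f]\|_{L^4}\ls\|f\|_{L^{12/7}}$ we get $\|S[f]\|_{L^2}\ls M^{7/6}\|f\|_{L^\infty}^{5/6}$. This proves \eqref{modulus}.

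Let $h=f-g$, $\bar f=\frac12(f+g)$, $\bar A=A[\bar f]$ and $\bar\phi=\phi[\bar f]$. Put $\Psi=|\cdot|*h$ and $W=\na^2\Psi=A[h]$, so that $\widehat W=8\pi|\xi|^{-4}\xi\otimes\xi\,\widehat h$. We have $h\in L^2$, and $|\widehat h(\xi)|\le C_h|\xi|$ because $h$ has zero mass and a finite first moment. Hence $W\in H^2$ and $\|W\|_{L^2}=8\pi\|h\|_{\dot H^{-2}}$. The map $t\mapsto W$ is Lipschitz with values in $L^2$, and by Plancherel's theorem
\[
\frac d{dt}\|W\|_{L^2}^2=-16\pi\int W:(S[f]-S[g]).
\]
Here
\[
S[f]-S[g]=h\bar A+\bar fW+\frac1\pi\big(\na\bar\phi\otimes\na\phi[h]+\na\phi[h]\otimes\na\bar\phi-\na\bar\phi\cdot\na\phi[h]\,\mathrm{Id}\big).
\]

\step{Step 2: Integration by parts.} Subscripts on $\Psi$ denote derivatives. We write $\equiv$ for equality modulo an absolute linear combination of terms
\begin{equation}\label{errterm}
\int\pa_p\bar A_{rs}\,\Psi_{ij}\Psi_{klm}.
\end{equation}
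The terms containing $\na\bar\phi$ are of this type, because $2\bar\phi=\tr\bar A$ and $2\phi[h]=\Delta\Psi$. The term $\bar fW$ contributes $-16\pi\int\bar f|W|^2\le0$. Since $-8\pi h=\Delta^2\Psi$, the remaining term is
\[
2\int\bar A_{ij}\Psi_{ij}\Psi_{kkll}\equiv-2\int\bar A_{ij}\Psi_{ijk}\Psi_{kll}\equiv2\int\bar A_{ij}\Psi_{ik}\Psi_{jkll}\equiv-2\int\bar A_{ij}\Psi_{ikl}\Psi_{jkl}.
\]
To treat \eqref{errterm} we use the identity
\[
2\Psi_{ij}\Psi_{klm}=\pa_m(\Psi_{ij}\Psi_{kl})-\pa_j(\Psi_{kl}\Psi_{mi})+\pa_l(\Psi_{mi}\Psi_{jk})-\pa_i(\Psi_{jk}\Psi_{lm})+\pa_k(\Psi_{lm}\Psi_{ij}),
\]
which is checked by expanding the right-hand side. After one more integration by parts, each term \eqref{errterm} is bounded by $C\int|\na^2\bar A||W|^2$. All these steps are legitimate, since $\bar A\in W^{1,\infty}$, $\na^2\bar A\in L^2$ and $W\in H^2$. We arrive at
\[
\frac d{dt}\|W\|_{L^2}^2+2\int\bar A_{ij}\,\pa_iW:\pa_jW\le C\int|\na^2\bar A||W|^2 .
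\]
Apply Proposition \ref{form} to each entry of $W$. Gronwall's lemma then gives \eqref{lip}.
\end{proof}

\section{Proof of Theorem \ref{T2}: Smoothing estimates}\label{S3}

\subsection{The local estimate}

\begin{prop}\label{local}
Let $f$ be a regular solution on $[0,T]$, $T\le1$, which satisfies \eqref{hyp} at every time.
\begin{itemize}
\item[(1)] $\displaystyle\int_0^T\sup_{B_{1/8}}\phi[f]\,dt\le C_\Lambda(T+m^{8/9})$.
\item[(2)] For each $\eta\in(0,1]$ there is $m_0=m_0(\Lambda,\eta,T)>0$ such that $m\le m_0$ implies $f\le\eta$ on $[T/2,T]\times B_{1/4}$.
\end{itemize}
\end{prop}

\begin{proof}
Constants in this proof depend on $\Lambda$ and $\eta$. For part (1) we take $\eta=1$.

\step{Step 1: A recursion indexed by $\mathbb Z$.} Fix $\sigma\in(0,T]$. Let $s_j=2^{j-1}$ for $j\le0$ and $s_j=1-2^{-j-1}$ for $j\ge0$, so that $s_{j+1}-s_j\ge2^{-|j|-2}$. Put
\[
t_j=\frac\sigma4(1+s_j),\qquad k_j=\frac\eta2(1+s_j),\qquad r_j=\frac12-\frac{s_j}4 .
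\]
Let $B_j'$ be the ball of radius $\frac12(r_j+r_{j+1})$ centered at $0$. Choose $\omega_j\in C_c^\infty(B_{r_j})$ equal to $1$ on $B_j'$, with $d_j=2^{-|j|-6}$. We attach the index $j$ to the objects of Section \ref{S2} built from $(k_j,\omega_j,d_j)$, and set
\[
N_j=\sup_{[t_j,\sigma]}n_j,\qquad Y_j=N_j+\int_{t_j}^\sigma\cE_j\,dt .
\]
Then $N_j\le\min\{m,Y_j\}$. Multiply the inequality of Proposition \ref{cacc}, at index $j+1$, by a function of time that rises linearly from $0$ at $t_j$ to $1$ at $t_{j+1}$. Integrating, we obtain
\[
Y_{j+1}\ls4^{|j|}\int_{t_j}^\sigma\int_{\Sigma_{j+1}}f(1+L_{j+1})^2\big(\sigma^{-1}+\phi[f]\big)\,dv\,dt .
\]
On $\Sigma_{j+1}$ we have $\omega_j=1$ and $G_j\gs2^{-|j|}\sqrt f$. Hence, on this set,
\[
f(1+L_{j+1})^2\ls f^{10/9}\ls8^{|j|}G_j^{20/9}.
\]
On $B_j'$ we have $f\le2G_j^2+2$, and the distance from $\Sigma_{j+1}$ to the complement of $B_j'$ is $\gs2^{-|j|}$. By \eqref{hyp} and \eqref{coerest},
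\begin{equation}\label{potj}
\phi[f]\ls2^{|j|}+(n_j\cE_j)^{1/2}\qquad\text{on }B_{r_{j+1}} .
\end{equation}
We insert the second bound of \eqref{coerest} and apply H\"older's inequality in time. As $\sigma\le1$ and $N_j\le1$, the result is
\begin{equation}\label{rec}
Y_{j+1}\le C\,64^{|j|}N_j^{7/9}\big(\sigma^{-1/4}Y_j^{1/4}+Y_j^{3/4}\big),\qquad j\in\mathbb Z .
\end{equation}

\step{Step 2: Negative indices.} Let $Z_j=1+\sigma^{1/3}Y_j$. By \eqref{rec},
\begin{equation}\label{rec2}
\sigma^{1/3}Y_{j+1}\le C\,64^{|j|}m^{7/9}Z_j^{3/4}.
\end{equation}
Thus $\log Z_{j+1}\le C|j|+\frac34\log Z_j$ for $j\le-1$. Since $f$ is a regular solution, $Y_j\le C_f4^{|j|}$ for some $C_f$ depending on $f$. Therefore $(3/4)^{|j|}\log Z_j\to0$ as $j\to-\infty$. Iterating from $j=-\infty$ gives $Z_{-1}\le C$, with $C$ independent of $f$. By \eqref{rec2},
\begin{equation}\label{Y0}
Y_0\le Cm^{7/9}\sigma^{-1/3}.
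\end{equation}
Now \eqref{potj} with $j=0$ yields
\[
\int_{\sigma/2}^\sigma\sup_{B_{1/8}}\phi[f]\,dt\ls\sigma+(\sigma mY_0)^{1/2}\ls\sigma+m^{8/9}\sigma^{1/3}.
\]
Summing over $\sigma=2^{-i}T$, $i\ge0$, proves (1).

\step{Step 3: Positive indices.} Take $\sigma=T$. If $j\ge0$ and $Y_j\le1$, then \eqref{rec} gives $Y_{j+1}\le C_T64^jY_j^{37/36}$. Hence $Y_j\to0$ provided $Y_0$ is small enough, and \eqref{Y0} ensures this when $m\le m_0$. Since $t_j<T/2$, $k_j<\eta$ and $B_{1/4}\subset B_j'$, part (2) follows.
\end{proof}

\subsection{Transport of mass}
Let $\ell:\R^3\to(0,\infty)$ be bounded and $\frac12$-Lipschitz. For a measure $\nu$ and a regular solution $f$, define
\[
\cN(\nu)=\sup_y\frac{\nu(B_{\ell(y)}(y))}{\ell(y)^3},\qquad\Theta(T)=\sup_y\frac1{\ell(y)^2}\int_0^T\sup_{B_{\ell(y)/8}(y)}\phi[f]\,dt .
\]

\begin{prop}\label{transport}
There are absolute constants $\theta_1>0$ and $\Lambda_0\ge1$ with the following property. If $\Theta(T)\le\theta_1$, then for all $s,t\in[0,T]$ and $y\in\R^3$,
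\begin{gather}
\phi_{\ell(y)}[f(t)](y)\le\Lambda_0\,\phi_{\ell(y)}[f(s)](y),\qquad\cN(f(t))\le\Lambda_0\,\cN(f(s)),\label{tr1}\\
\int_0^T\!\!\int f\phi[f]\le\Lambda_0\|f\|_{L^1}\sup\ell^2 .\label{tr2}
\end{gather}
\end{prop}

\begin{proof}
Let $D_i=B_{\ell_i/8}(y_i)$ be the covering of Lemma \ref{cover}, and write $i\sim j$ if $D_i\cap D_j\ne\emptyset$. Choose $\psi_i\in C_c^\infty(D_i)$ with $0\le\psi_i\le1$, $\psi_i=1$ on $B_{\ell_i/16}(y_i)$, and $|\na^2\psi_i|\ls\ell_i^{-2}$. Then $\sum_i\psi_i\sim1$ and $\one_{D_i}\le\sum_{j\sim i}\psi_j$. Put
\[
x_i=\int\psi_if(s),\qquad X_i=\sup_{t\in[0,T]}\int\psi_if(t).
\]
By \eqref{weak} and the assumption on $\Theta$,
\[
X_i\le x_i+C\theta_1\sum_{j\sim i}X_j .
\]
Let $\mathbf A$ be the adjacency matrix of the relation $\sim$. Its row sums are bounded by an absolute constant, and $X_i\le\|f\|_{L^1}$. So for small $\theta_1$ we may iterate, and $X\le\sum_{p\ge0}(C\theta_1\mathbf A)^px$ componentwise. Let $(w_i)$ be positive weights with $w_i\le C_0w_j$ for $i\sim j$. If $\theta_1$ is small in terms of $C_0$, it follows that
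\begin{equation}\label{weights}
\sum_iw_iX_i\le2\sum_iw_ix_i,\qquad\sup_iw_iX_i\le2\sup_iw_ix_i .
\end{equation}
We use three families of weights, each with an absolute $C_0$.

First fix $y$ and take $w_i=1/\max\{\ell(y),|y-y_i|\}$. Since $\ell_i\le\frac32w_i^{-1}$, we have $\max\{\ell(y),|y-v|\}\sim w_i^{-1}$ for $v\in D_i$. So these weights are admissible, and the first bound in \eqref{weights} gives the first bound in \eqref{tr1}.

Next take $w_i=\ell_i^{-3}$. The second bound in \eqref{weights} and Lemma \ref{cover} give the second bound in \eqref{tr1}.

Finally, $\int_0^T\int f\phi[f]\le\theta_1\sum_i\ell_i^2X_i$. The choice $w_i=1$ then gives \eqref{tr2}.
\end{proof}

\subsection{Closing the estimates}
Let $\theta\in(0,1]$ be an absolute constant, to be fixed in the next proof. Given $\mu\in\cM$ and $\tau>0$, define the diffusion length $\ell=\ell_\tau$ by
\begin{equation}\label{ell}
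\theta\,\ell(y)^2=\tau\,\phi_{\ell(y)}[\mu](y).
\end{equation}
By Lemma \ref{length}, this function is bounded and $\frac12$-Lipschitz.

\begin{prop}\label{boot}
For each $\eta\in(0,1]$ there is $\delta_\eta>0$, depending only on $\eta$, with the following property. Let $f$ be a regular solution on $[0,\tau]$ such that
\begin{equation}\label{close}
\tfrac12\phi_{\ell(y)}[\mu](y)\le\phi_{\ell(y)}[f(0)](y)\le2\phi_{\ell(y)}[\mu](y)\qquad\text{for all }y .
\end{equation}
\begin{itemize}
\item[(1)] If $\cN(f(0))\le\delta_\eta/\tau$, then $\Theta(\tau)\le\theta_1$ and $f\le\eta/\tau$ on $[\tau/2,\tau]\times\R^3$.
\item[(2)] If $\|f(t)\|_{L^\infty}\le1/t$ on $(0,\tau]$, then $\Theta(\tau)\le\theta_1$.
\end{itemize}
\end{prop}

\begin{proof}
\step{Step 1: $\Theta$ is continuous.} Let $|v|\ge1$. The mass of $f$ in $B_{|v|/2}(v)$ is $O(|v|^{-2})$, so by \eqref{potbound} its potential is $O(|v|^{-4/3})$. Hence $\phi[f]\le C_f\wei^{-1}$. By Lemma \ref{length}, $\ell$ is bounded and $\ell(y)^2\ge c_{\mu,\tau}\langle y\rangle^{-1}$. Thus $\Theta$ is Lipschitz on $[0,\tau]$, and $\Theta(0)=0$. It remains to show that $\Theta(T)\le\theta_1$ implies $\Theta(T)\le\theta_1/2$ for $T\le\tau$.

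\step{Step 2: Rescaling.} Assume $\Theta(T)\le\theta_1$. Fix $y$, and let $\lambda=\tau/\theta$ and
\[
\tilde f(t,v)=\lambda f(\lambda t,y+\ell(y)v),\qquad0\le t\le\tilde T:=T/\lambda\le\theta .
\]
This is a regular solution, and
\begin{equation}\label{resc}
\frac1{\ell(y)^2}\int_0^T\sup_{B_{\ell(y)/8}(y)}\phi[f]\,dt=\int_0^{\tilde T}\sup_{B_{1/8}}\phi[\tilde f]\,dt .
\end{equation}
We use \eqref{ell}, \eqref{close} and \eqref{tr1}, the last with both orders of $s$ and $t$. They give $\Lambda^{-1}\le\phi_1[\tilde f](0)\le\Lambda$ at all times, with the absolute constant $\Lambda=2\Lambda_0$.

In case (1), \eqref{tr1} also gives $\int_{B_1}\tilde f\le m:=\Lambda_0\delta_\eta/\theta$. If $m\le1/(2\Lambda)$, Proposition \ref{local} bounds \eqref{resc} by $C(\theta+m^{8/9})$.

In case (2) we have $\tilde f\le1/t$ and $\int_{B_1}\tilde f\le\Lambda$. By \eqref{potbound}, $\phi[\tilde f]\ls1+t^{-1/3}$ on $B_{1/8}$. So \eqref{resc} is at most $C\theta^{2/3}$.

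Both constants $C$ are absolute. Fix $\theta$ with $C\theta^{2/3}\le\theta_1/4$. Then choose $\delta_\eta$ so small that $m\le\min\{1/(2\Lambda),m_0(\Lambda,\eta,\theta)\}$ and $Cm^{8/9}\le\theta_1/4$. In both cases $\Theta(T)\le\theta_1/2$, and therefore $\Theta(\tau)\le\theta_1$.

In case (1), Proposition \ref{local}(2) now applies with $\tilde T=\theta$. It gives $f(t,y)\le\eta\theta/\tau\le\eta/\tau$ for $t\in[\tau/2,\tau]$.
\end{proof}

\subsection{Passage to measure data}
Set $\eps_\eta=\delta_\eta/4$. The next statement contains Theorem \ref{T2}(1), by taking the datum to be $\mu$ itself.

\begin{prop}\label{open}
Let $\mu\in\cM$ have mass $M$ and satisfy \eqref{cond} with $\eps\le\eps_\eta$. Let $0<\tau\le\eps_\eta/K$ and $E>0$. Then $\mu$ has a narrowly open neighborhood $\mathcal U$ with the following property. Every solution on $(0,T)$, $T>\tau$, with datum in $\mathcal U$ and with $\sup_t\int\wei^2f(t)\le E$ satisfies
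\begin{equation}\label{openest}
f\le\frac\eta\tau\quad\text{on }[\tau/2,\tau]\times\R^3,\qquad\int_0^\tau\!\!\int f\phi[f]\ls\|f\|_{L^1}(\tau M)^{2/3}.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell=\ell_\tau$. The right-hand side of \eqref{cond} is continuous in $r$, so \eqref{cond} also holds for closed balls. By \eqref{ell},
\[
\mu\big(\overline{B_{\ell(y)}(y)}\big)\le(\eps\theta+K\tau)\frac{\ell(y)^3}\tau\le\frac{\delta_\eta}2\,\frac{\ell(y)^3}\tau .
\]
By Lemma \ref{conv}, there is an open $\mathcal U\ni\mu$ such that every $\nu\in\mathcal U$ with $\int\wei^2d\nu\le E$ satisfies $\cN(\nu)\le\delta_\eta/\tau$ and \eqref{close}, with $\nu$ in place of $f(0)$.

If the datum of $f$ lies in $\mathcal U$, then $f(s)\in\mathcal U$ for all small $s>0$. Apply Proposition \ref{boot}(1) and \eqref{tr2} to $f(s+\cdot)$, and note that $\ell^3\le\tau M/\theta$. Letting $s\to0$ gives \eqref{openest}.
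\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Since $\kappa(\mu)\le1$, it suffices to prove the following: if $\|f(t)\|_{L^\infty}\le\eta/t$ on some interval $(0,2T_1]$, with $\eta\le1$, then $\kappa(\mu)\ls\eta$.

Let $\tau\le T_1$ and $\ell=\ell_\tau$. By Lemma \ref{conv}, for small $s>0$ the translate $f(s+\cdot)$ satisfies the hypotheses of Proposition \ref{boot}(2). So \eqref{tr1} gives
\[
\cN(f(s))\le\Lambda_0\,\cN(f(s+\tau))\ls\eta/\tau .
\]
Letting $s\to0$, we get $\cN(\mu)\ls\eta/\tau$.

Now fix $v$ and $r$, and put $\tau=\theta r^2/\phi_r[\mu](v)$, so that $\ell_\tau(v)=r$. If $\tau\le T_1$, then $\mu(B_r(v))\ls\eta r^3/\tau\ls\eta\,r\phi_r[\mu](v)$. If $\tau>T_1$, then $\mu(B_r(v))\le r\phi_r[\mu](v)\le r^3/T_1$. Thus \eqref{cond} holds with $\eps=C\eta$ and $K=1/T_1$.
\end{proof}

\section{Proof of Theorem \ref{T1}: Uniqueness and global existence}\label{S4}

Fix
\[
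\eta=\frac1{24C_*},\qquad\kappa_0=\eps_\eta ,
\]
where $C_*$ is the constant of Proposition \ref{stab}. Let $\mu\in\cM$ have mass $M$ and $\kappa(\mu)<\kappa_0$. Choose $K$ such that \eqref{cond} holds with $\eps=\kappa_0$, and put $T_0=\kappa_0/K$.

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Let $f$ and $g$ be solutions on $(0,T)$ with datum $\mu$. Both have mass $M$. By Theorem \ref{T2}(1), both are bounded by $\eta/t$ for $t<\min\{T,T_0\}$. For $0<s'<s<\min\{T,T_0\}$, \eqref{modulus} gives
\[
\|f(s)-f(s')\|_{\dot H^{-2}}\ls M^{7/6}s^{1/6}.
\]
As $s'\to0$, the Fourier transform of $f(s')$ converges pointwise to that of $\mu$. By Fatou's lemma, $\|f(s)-\mu\|_{\dot H^{-2}}\ls M^{7/6}s^{1/6}$, and the same holds for $g$. Since $2C_*\eta=1/12$, estimate \eqref{lip} yields
\[
\|f(t)-g(t)\|_{\dot H^{-2}}\ls M^{7/6}s^{1/6}\Big(\frac ts\Big)^{1/12},\qquad0<s<t<\min\{T,T_0\}.
\]
Letting $s\to0$ shows that $f=g$ for small times. Both solutions are bounded on compact subintervals of $(0,T)$, so \eqref{lip} extends the equality to all of $(0,T)$.
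\end{proof}

For the remaining parts we use three known results.
\begin{itemize}
\item[(A)] \cite{GS} For $0\le f_0\in C_c^\infty$, equation \eqref{landau} has a global smooth solution. It is in the Schwartz class for $t>0$ and conserves mass, momentum and energy.
\item[(B)] \cite[Theorem 1.1]{X} Let $f$ be a smooth rapidly decaying solution on $[0,T]$ with mass $1$, momentum $0$, $\int|v|^2f=3$ and initial entropy at most $H$. Then $\|f(t)\|_{L^\infty}\le C(H,s,T)$ for $0<s\le t\le T$.
\item[(C)] \cite{DV1} One has $A[f]\ge c\wei^{-3}\mathrm{Id}$, where $c>0$ depends only on a lower bound for the mass and on upper bounds for the mass, energy and entropy.
\end{itemize}
Result (B) serves only to continue the solution past $T_0$.

\begin{proof}[Proof of Theorem \ref{T1}(2) and (3)]
\step{Step 1: Convergence up to $T_0$.} Let $f_n$ be as in (3), with data $\mu_n$. By Proposition \ref{open}, for each $s>0$ the $f_n$ are uniformly bounded on $[s,T_0]\times\R^3$ once $n$ is large. The equations $\pa_tf_n=A[f_n]:\na^2f_n+8\pi f_n^2$ then have bounded coefficients. By (C), they are uniformly parabolic on compact sets.

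The Krylov--Safonov estimate \cite{Li} gives uniform local H\"older bounds for $f_n$. The same follows for $A[f_n]$, where the contribution of distant velocities is Lipschitz in time by \eqref{weak}. By the Schauder estimates, a subsequence converges in $C^{1,2}_{loc}((0,T_0]\times\R^3)$ to a function $f$. The energy bound gives convergence in $L^1$ at each time. So the coefficients converge, and $f$ solves \eqref{landau}.

Let $\psi\in C_c^2$ and $\tau\le T_0$. By \eqref{weak} and \eqref{openest}, for large $n$,
\[
\Big|\int\psi f_n(\tau)-\int\psi\,d\mu_n\Big|\ls\|\na^2\psi\|_{L^\infty}\|f_n\|_{L^1}(\tau M)^{2/3}.
\]
Let $n\to\infty$ and then $\tau\to0$. Together with the energy bound, this shows that $f$ has datum $\mu$. By part (1), the whole sequence converges.

\step{Step 2: Global existence.} Choose $0\le\mu_n\in C_c^\infty$ converging narrowly to $\mu$ with bounded energies, and let $f_n$ be given by (A). By Step 1, the functions $f_n(T_0/2)$ are uniformly bounded for large $n$. Hence their entropies are bounded above, and their temperatures stay in a compact subset of $(0,\infty)$. We normalize them by \eqref{scaling}, with parameters in a compact set, and apply (B). The $f_n$ are then uniformly bounded on $[T_0,T]\times\R^3$ for every $T$. The compactness argument of Step 1 now produces a solution $f$ on $(0,\infty)$. This proves (2).

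\step{Step 3: Convergence for all times.} Let $f_n$ be as in (3), and fix $T>T_0$. For $t\in[T_0/2,T]$, the function $f(t)$ satisfies \eqref{cond} with $\eps=0$ and with one constant $K_T$. If $f_n(t)\to f(t)$ narrowly at such a time, Step 1 gives convergence on $(t,t+\kappa_0/K_T]$. Finitely many repetitions cover $(0,T]$. This proves (3).
\end{proof}

\section{Proof of Corollary \ref{C1}: Admissible data}\label{S5}

Since $\mu(B_r(v))\le Mr^3/r_0^3$ for $r\ge r_0$, it is enough to check \eqref{cond} for $r$ below some $r_0>0$. We first record a sufficient condition.

\begin{lem}\label{dim}
Let $\mu\in\cM$ and $0<\beta\le\frac12$. Suppose that
\begin{equation}\label{dimcond}
\mu(B_r(v))\le\Lambda(r/R)^{1-\beta}\mu(B_R(v))\qquad\text{for all }v\text{ and }0<2r\le R\le1 .
\end{equation}
Then $\kappa(\mu)\le2\Lambda\beta$.
\end{lem}

\begin{proof}
By \eqref{phir},
\[
r\phi_r[\mu](v)\ge\frac{\mu(B_r(v))}\Lambda\,r^\beta\int_{2r}^1\frac{dR}{R^{1+\beta}}=\frac{2^{-\beta}-r^\beta}{\Lambda\beta}\,\mu(B_r(v)),
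\]
and $2^{-\beta}-r^\beta\ge\frac12$ for small $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Finite sums are admissible because \eqref{cond} is linear.

\step{Case (a).} Bounded functions satisfy \eqref{cond} with $\eps=0$. Let $\wei\mu\in H^{-1/2}$ and $\eps>0$. Write $\wei\mu$ as the sum of a function in $C_c^\infty$ and a distribution of $H^{-1/2}$ norm at most $\eps$. A standard bump function for $B_r(v)$, $r\le1$, has $H^{1/2}$ norm $O(r)$. Testing with it gives $\wei\,\mu(B_r(v))\le C\eps r+C_{\eps,\mu}r^3$. Since $\phi_r[\mu](v)\ge c_\mu\wei^{-1}$ for $r\le1$, we conclude that $\kappa(\mu)=0$.

\step{Case (b).} Let $\beta=\alpha-2\le\frac12$. In polar coordinates, $f_0$ is a superposition of the measures $s^{-\beta}ds$ on the segments $\{y+se:0<s<1\}$. Condition \eqref{dimcond} is linear, so it suffices to prove it for one segment, with an absolute $\Lambda$.

Suppose that $B_r(v)$ contains the point with parameter $s_0$. It then contains only points with $|s-s_0|<2r$, so its measure is $\ls r(s_0+r)^{-\beta}$. For $2r\le R\le1$, the ball $B_R(v)$ contains all points with $|s-s_0|\le R/2$. Its measure is therefore
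\[
\gs R(s_0+R)^{-\beta}\ge R(r/R)^\beta(s_0+r)^{-\beta}.
\]
This proves \eqref{dimcond}. Hence $\kappa(f_0)\ls\alpha-2$, which is less than $\kappa_0$ for $\alpha$ close to $2$.

\step{Case (c).} Let $4r\le r_0$ and write $\phi=\phi[\mu]$. If $c_0$ is small, the John--Nirenberg inequality provides a number $c>0$ such that the mean of $|\phi-c|$ over $B_{4r}(v)$ is at most $Cc_0c$.

The spherical means $\phi_\rho[\mu](v)$ decrease in $\rho$. So the mean of $\phi$ over the shell $B_{2r}(v)\setminus B_r(v)$ lies between $\phi_{2r}[\mu](v)$ and $\phi_r[\mu](v)$. Its mean over $B_{4r}(v)\setminus B_{3r}(v)$ is at most $\phi_{3r}[\mu](v)$. Both means equal $(1+O(c_0))c$. By \eqref{phir},
\[
\frac{\mu(B_r(v))}{6r}\le\phi_{2r}[\mu](v)-\phi_{3r}[\mu](v)\ls c_0c\ls c_0\,\phi_r[\mu](v).
\]
Thus $\kappa(\mu)\ls c_0$.

\step{Case (d).} We argue as Coifman and Rochberg \cite{CR} do for $A_1$ weights. Let $\frac65\le q<\frac32$ and $F=(\mathfrak M(g^q))^{1/q}$. All balls below are centered at $v$, and $2r\le R\le1$. A ball that meets $B_r$ either lies in $B_{3R}$, or has a triple containing $B_R$. So on $B_r$,
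\[
F\le\big(\mathfrak M(g^q\one_{B_{3R}})\big)^{1/q}+C\inf_{B_R}F .
\]
The weak $(1,1)$ bound for $\mathfrak M$ gives
\[
\int_{B_r}F\ls r^{3-3/q}\|g\|_{L^q(B_{3R})}+r^3\inf_{B_R}F\ls(r/R)^{3-3/q}R^3\inf_{B_R}F .
\]
If $B_r$ meets $B$, then $|B_R\cap B|\gs R^3$. Hence $f_0$ satisfies \eqref{dimcond} with $\beta=3/q-2$ and an absolute $\Lambda$. Therefore $\kappa(f_0)\ls3/q-2$, which is less than $\kappa_0$ for $q$ close to $3/2$.
\end{proof}

\section{Appendix}

\begin{lem}\label{cover}
Let $\ell:\R^3\to(0,\infty)$ be $\frac12$-Lipschitz. There are countably many points $y_i$ such that, with $\ell_i=\ell(y_i)$ and $D_i=B_{\ell_i/8}(y_i)$:
\begin{itemize}
\item[(1)] the balls $B_{\ell_i/16}(y_i)$ cover $\R^3$;
\item[(2)] each ball $B_{\ell(y)}(y)$ meets at most $C$ of the $D_i$, and $\ell_i\sim\ell(y)$ for those it meets.
\end{itemize}
\end{lem}

\begin{proof}
Take a maximal family for which the balls $B_{\ell_i/100}(y_i)$ are disjoint. For each $v$ there is $i$ with
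\[
|v-y_i|\le\frac{\ell(v)+\ell_i}{100}\le\frac{2\ell_i+|v-y_i|/2}{100},
\]
and (1) follows. If $D_i$ meets $B_{\ell(y)}(y)$, then $|\ell_i-\ell(y)|\le\frac12\ell(y)+\frac1{16}\ell_i$, so $\ell_i\sim\ell(y)$. Comparing volumes gives (2).
\end{proof}

\begin{lem}\label{length}
Let $\mu\in\cM$ have mass $M$, and let $\tau>0$. Equation \eqref{ell} defines a unique positive function $\ell$. It is $\frac12$-Lipschitz, and
\[
c_{\mu,\tau}\langle y\rangle^{-1/2}\le\ell(y)\le(\tau M/\theta)^{1/3}.
\]
\end{lem}

\begin{proof}
The function $r\mapsto\phi_r[\mu](y)$ is continuous, positive, nonincreasing and at most $M/r$. This gives existence, uniqueness and the upper bound. The lower bound follows because $\phi_r[\mu](y)\ge c\langle y\rangle^{-1}$ for bounded $r$, with $c$ depending on $\mu$ and on the bound for $r$.

Let $r=\ell(y)$, $\rho=|y-y'|$ and $r'=r(1+\rho/r)^{1/2}$. Since $\max\{r,|y-w|\}\le(1+\rho/r)\max\{r,|y'-w|\}$, we have
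\[
\tau\phi_{r'}[\mu](y')\le\tau\phi_r[\mu](y')\le(1+\rho/r)\,\tau\phi_r[\mu](y)=\theta r'^2 .
\]
Thus $\ell(y')\le r'\le\ell(y)+\rho/2$.
\end{proof}

\begin{lem}\label{conv}
Let $\ell$ be as in Lemma \ref{length}. Suppose that $\nu_n\in\cM$ converge narrowly to $\mu$ and that $\sup_n\int\wei^2d\nu_n<\infty$. Then
\[
\sup_y\Big|\frac{\phi_{\ell(y)}[\nu_n](y)}{\phi_{\ell(y)}[\mu](y)}-1\Big|\to0,\qquad\limsup_{n\to\infty}\cN(\nu_n)\le\sup_y\frac{\mu\big(\overline{B_{\ell(y)}(y)}\big)}{\ell(y)^3}.
\]
\end{lem}

\begin{proof}
It suffices to test both claims along sequences $y_n$ that converge or tend to infinity.

If $y_n\to y$, the kernels $1/\max\{\ell(y_n),|y_n-\cdot|\}$ converge uniformly to a bounded continuous function. This gives the first claim. The second follows from the upper semicontinuity of the measure of closed sets.

Now let $|y|$ be large, and let $\nu$ be $\mu$ or any $\nu_n$. The second moment bound gives $\nu(\{|w|\ge R\})=O(R^{-2})$ uniformly in $n$. Split the integral \eqref{phir} at $|w|=|y|^{1/2}$ and at $|w|=|y|/2$, and use $\ell(y)\ge c|y|^{-1/2}$. We obtain
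\[
|y|\,\phi_{\ell(y)}[\nu](y)=\nu(\R^3)+O(|y|^{-1/2}),\qquad\ell(y)^{-3}\nu(B_{\ell(y)}(y))=O(|y|^{-1/2}),
\]
uniformly in $n$. Since $\nu_n(\R^3)\to M>0$, both claims follow.
\end{proof}

\end{document}
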